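\documentclass[sigconf,nonacm]{acmart}
\usepackage{amsmath}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newcommand{\tsat}{\textup{\textsc{3sat}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Size, Quadratic Values and Value Range of 3SAT-to-QUBO Transformations: A Nearly Tight Trade-Off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benchmarks indicate that quantum annealers solve \tsat{} instances more reliably when the submitted QUBO has few different quadratic values from a small range. This raises the question of how many variables these properties cost. In this paper we answer it up to a logarithmic factor for exact encodings with unrestricted connectivity. For a formula with $m$ clauses, existing gadgets need $\Omega(gm)$ variables to make the penalty of a wrong assignment $g$ times as large as every Ising coefficient. We show that $O((m+g\sqrt m)\log m)$ variables and two quadratic values suffice, and that $\Omega(m+g\sqrt m)$ variables are necessary in the worst case, however many values are allowed. Furthermore, if classical decoding is permitted, a single quadratic value and $m\log^{O(1)}m$ variables suffice for a thermal sample to yield a correct solution with high probability, at any fixed temperature and with noise of any fixed strength on every coupling. The results are asymptotic and involve no experiments.
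\end{abstract}

\maketitle

\section{Introduction}
Quantum annealers and related Ising machines are heuristic solvers for problems of the form
\begin{equation}\label{eq:ising}
\text{minimize}\quad H(s)=\sum_i h_is_i+\sum_{i<j}J_{ij}s_is_j,\qquad s\in\{-1,1\}^N.
\end{equation}
We call $h_i$ the fields and $J_{ij}$ the couplings, and we allow an additive constant. Substituting $s_i=2b_i-1$ gives an instance of Quadratic Unconstrained Binary Optimization (QUBO),
\begin{equation}
\text{minimize}\quad \sum_i Q_{ii}b_i+\sum_{i<j}Q_{ij}b_ib_j,\qquad b\in\{0,1\}^N,
\end{equation}
with $Q_{ij}=4J_{ij}$. Both forms have the same size and the same number of different quadratic values. We work with the Ising form, because hardware limits are imposed on $h$ and $J$.

A \tsat{} instance with $n$ variables and $m$ clauses can be brought into this form in many ways. Zielinski et al.~\cite{zielinski} compared four of them on a D-Wave annealer and obtained between $0.48\%$ and $8.71\%$ correct answers. They found that size alone does not explain these differences, and that the number of different quadratic values matters together with their range. They asked whether there are transformations that are Pareto-optimal in these three properties. Subsequent work has optimized the gadget for a single clause~\cite{pattern,ansotegui} and has evaluated the splitting of large couplings~\cite{ohno,radons}. In these approaches every ancilla serves one clause or one coupling, and shrinking the range by a factor $g$ multiplies the size by about $g$.

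In this work we let many couplings share their ancillas. We will show that the range can then be shrunk by a factor of almost $\sqrt m$ with hardly more than the usual $n+m$ variables. We will determine the worst-case trade-off between size and range up to a factor $O(\log m)$ and attain it with two quadratic values. Finally, we will use the construction to prove a guarantee on the solution quality in a model with control errors and nonzero temperature.

\section{Foundations}
This section defines the quantities we optimize and states the known results that our proofs use.

\subsection{Penalty Hamiltonians}
Throughout, $\varphi$ has $m\ge2$ clauses, each on three different variables. Each of the $n$ variables occurs, so $n\le 3m$. The spin value $+1$ stands for TRUE. We use the customary notion of an exact encoding~\cite{bian}.

\begin{dfn}[Penalty Hamiltonian]
Let $H(x,y)$ be an Ising Hamiltonian on the variables $x$ of $\varphi$ and ancillas $y$, and let $E(x)=\min_yH(x,y)$. We call $H$ a \emph{penalty Hamiltonian} for $\varphi$ if $E(x)=0$ for all satisfying $x$ and $E(x)>0$ for all other $x$. Its \emph{size} is the total number of spins. Its \emph{quadratic values} are the different nonzero $J_{ij}$.
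\end{dfn}

\subsection{Parameter Scaling and Noise}
An annealer rescales its input, so multiplying all coefficients by a positive constant has no effect (see Experiment~2 of~\cite{zielinski}). We therefore measure the range relative to the penalty.

\begin{dfn}[Scaled gap]
A penalty Hamiltonian has \emph{scaled gap} at least $g$ if every non-satisfying $x$ has
$$E(x)\ge g\cdot\max_{i,j}\{|h_i|,|J_{ij}|\}.$$
\end{dfn}
\noindent Equivalently, when the smallest penalty is normalized to $1$, all coefficients lie in $[-1/g,1/g]$. Other fixed hardware ranges change $g$ only by a constant factor.

For statements about solution quality we combine independent control errors~\cite{young,albash} with an idealized thermal sampler.

\begin{dfn}[Noisy annealer]
A \emph{$(\sigma,\beta)$-annealer} receives a Hamiltonian with coefficients in $[-1,1]$. It adds independent centered Gaussian errors of standard deviation at most $\sigma$ to all $N$ fields and all $\binom N2$ couplings, including those set to zero. If $\tilde H$ is the result, it returns $s$ with probability proportional to $e^{-\beta\tilde H(s)}$.
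\end{dfn}

\subsection{Probabilistic Inequalities}
We write $\|\cdot\|$ for the Euclidean norm and $\eta_1,\eta_2,\dots$ for independent uniform signs. Khintchine's inequality~\cite{szarek} states that
\begin{equation}\label{eq:khintchine}
\Ex\Big|\sum_p\eta_pu_p\Big|\ge\|u\|/\sqrt2 .
\end{equation}

Let $X\in\mathbb R^D$ have independent coordinates. Suppose each is a sum of $d$ independent centered variables, each of which is confined to an interval of length $2$. Hoeffding's lemma gives $\Ex e^{\theta X_p}\le e^{\theta^2d/2}$. Averaging over a centered Gaussian $\theta$ of variance $1/(2d)$ and multiplying over the coordinates yields
\begin{equation}\label{eq:subgauss}
\Ex\exp\big(\|X\|^2/(4d)\big)\le2^{D/2}.
\end{equation}

Lastly, let $v_\ell$ be finitely many independent bounded random vectors, let $U$ be a bounded set, and put
$$Z=\sup_{u\in U}\Big|\sum_\ell\big(|\ip{v_\ell}u|-\Ex|\ip{v_\ell}u|\big)\Big|.$$
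Symmetrization and contraction~\cite[Lemma~6.3, Theorem~4.12]{ledoux} give, for every convex increasing $\Phi:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:contraction}
\Ex\,\Phi(Z)\le\Ex\,\Phi\Big(4\sup_{u\in U}\Big|\sum_\ell\eta_\ell\ip{v_\ell}u\Big|\Big).
\end{equation}

\subsection{Robust Satisfiability Instances}
The material of this subsection is needed only in Sec.~\ref{sec:noise}. Dinur's \emph{assignment tester}~\cite{dinur} (see also~\cite{goldreich}) turns a Boolean circuit of size $L$, in polynomial time, into $L\log^{O(1)}L$ constraints of constant arity over a constant alphabet. They act on the inputs of the circuit and on auxiliary variables. Every accepted input extends to a solution. Every extension of an input at relative distance $\rho$ from the accepted inputs violates an $\Omega(\rho)$ fraction of the constraints. The following consequence is standard.

\begin{lem}\label{lem:pcp}
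There are constants $\kappa_0,\varepsilon_0>0$ and a polynomial-time map from $\varphi$ to a \tsat{} instance $\psi$ with $m'$ clauses, $m\le m'\le m\log^{O(1)}m$, in which every variable occurs at most $\kappa_0$ times. If $\varphi$ is satisfiable, then so is $\psi$, and any assignment violating fewer than $\varepsilon_0m'$ clauses of $\psi$ yields a solution of $\varphi$ in polynomial time.
\end{lem}
\begin{proof}
Spielman's systematic codes~\cite{spielman} have encoding circuits of linear size and correct a constant fraction of errors in polynomial time. Hence a circuit of size $O(m)$ accepts exactly the encodings of solutions of $\varphi$. Apply the tester to it and write each constraint as $O(1)$ clauses. Bound the occurrences by the expander replacement of~\cite{papadimitriou}, under which majority decoding increases the violated fraction by at most a constant factor. For small $\varepsilon_0$, the input bits obtained in this way are within the decoding radius of an encoded solution. Taking disjoint copies ensures $m'\ge m$.
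\end{proof}

\section{Related Work}
We now review the constructions that serve as our starting point and as our baselines.

\subsection{Chancellor's Transformation}
Chancellor et al.~\cite{chancellor} use one ancilla $s_C$ per clause $C$. Let $l_1,l_2,l_3$ be the spins of its variables, multiplied by the signs of the literals. In the parameterization analyzed by Ans\'otegui and Levy~\cite{ansotegui}, the clause contributes
\begin{equation}\label{eq:clause}
H_C=\tfrac12\big((l_1+l_2+l_3+s_C-1)^2-1\big).
\end{equation}
This has six couplings and four fields, all $\pm1$. Its minimum over $s_C$ is $0$ if $C$ is satisfied and $4$ otherwise. Summing over the clauses gives size $n+m$. The pattern QUBOs of~\cite{pattern} generalize this scheme and include the $n+m$ transformation of N\"u\ss lein et al. Their scaled gap is $O(1)$ on disjoint clauses, and overlapping clauses can create additional quadratic values.

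\subsection{Oku's Transformation}
Oku et al.~\cite{oku} replace a coupling of magnitude $g$ by about $g$ unit couplings, routed through ancillas of their own. This \emph{interaction extension} is the closest predecessor of our construction. Cao and Nagaj~\cite{cao} use many weak interactions in a similar way for quantum Hamiltonians. Ohno and Togawa~\cite{ohno} found that interaction extension improves the sample quality of a D-Wave annealer. On a fully connected optical machine, Radons et al.~\cite{radons} found that moderate extension helps while aggressive extension hurts. For \tsat{}, the method reaches scaled gap $g$ with $\Theta(gm)$ spins.

\subsection{Repetition Codes}
Young et al.~\cite{young} and Vinci et al.~\cite{vinci} replace each spin by $K$ copies and decode the output classically. In the nested scheme of~\cite{vinci}, energy differences between aligned states grow by $K^2$. Even when this full factor is credited, a boost of $\sqrt m$ takes $\Theta(m^{5/4})$ spins. We will obtain it with $O(m\log m)$ spins and no decoding.

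\section{Methodology}
In this section we construct the transformation. We first fix a base Hamiltonian $H_0$ of bounded degree. We then simulate a large multiple of $H_0$ with small coefficients.

\subsection{The Base Hamiltonian}\label{sec:base}
Let $\kappa\ge1$ be an integer. A variable with $\delta$ occurrences receives $\lceil\delta/\kappa\rceil$ copies, each used in at most $\kappa$ clauses. The first copy represents the variable. Let $H_0(s)$ be the sum of the terms~\eqref{eq:clause} and of a term $1-s_is_j$ for every two consecutive copies $i,j$.

All terms are nonnegative, and a nonzero term is at least $2$. So $H_0$ is a penalty Hamiltonian with penalty at least $2$. Its size is
$$N_0\le\min\{4m,\;n+m+3m/\kappa\}.$$
Its fields are integers with $|h_i|\le\kappa$ and $\sum_i|h_i|\le4m$. We keep its quadratic terms separate and regard them as the edges $e$ of a multigraph with signs $J_e=\pm1$. The maximum degree is at most $3\kappa+2$. Greedy edge coloring therefore splits the edges into at most $\chi=6\kappa+3$ matchings, each with at most $2m$ edges.

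\subsection{Shared Ancillas}
The ancillas that serve a matching are described by two matrices.

\begin{prp}\label{prp:frame}
Let $k\ge2$ and $\Delta$ be powers of two, and let $R\ge1$ be an integer with $R^2\Delta\le k$. In time polynomial in $k$ one can sample integer matrices $A$ and $V$, with equally many rows, such that:
\begin{itemize}
\item[(i)] $A$ has at least $Rk^2$ columns, each of squared norm $\Delta$. They are orthogonal if $R=1$. The matrix $V$ has $O(k^2\log k)$ columns.
\item[(ii)] Any two columns of $(A\mid V)$ have inner product in $\{0,\pm1\}$.
\item[(iii)] With probability at least $1-k^{-10}$, for every $w$ with entries in $\{0,\pm2\}$ there is a $y$ with entries in $\{\pm1\}$ such that $Vy=Aw$.
\end{itemize}
\end{prp}

The matrix $A$ will consist of Hadamard matrices placed on parallel lines, as in the bases of Wocjan and Beth~\cite{wocjan}. The matrix $V$ will consist of layers of increasingly sparse columns, each of which absorbs the rounding error of the previous layer.

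\begin{dfn}[Layer]
A \emph{$(D,d)$-layer} on a finite set $P$ is an indexed family $\Lc$ of $D$-element subsets such that every point lies in exactly $d$ members and any two members share at most one point. A vector $z\in\mathbb R^P$ is \emph{light} for $\Lc$ if $z=\sum_{\ell\in\Lc}z_\ell$, where $z_\ell$ is supported on $\ell$ and $\|z_\ell\|\le1/2$.
\end{dfn}

\noindent We write $z|_\ell$ for $z$ with all entries outside $\ell$ set to zero. Since $z=\sum_\ell z|_\ell/d$, a vector is light whenever $\|z|_\ell\|\le d/2$ for all $\ell$. The next lemma is a sparse variant of Kashin's representation of vectors with bounded coefficients (see~\cite{lyubarskii}).

\begin{lem}\label{lem:layer}
Let $\Lc$ be a $(D,d)$-layer. For $\ell\in\Lc$, let $v_\ell$ have uniform random signs on $\ell$ and zeros elsewhere, all signs being independent. With probability at least $1-|\Lc|\,2^{D/2}e^{-d/1600}$, every light vector equals $\sum_\ell y_\ell v_\ell$ for some $y\in[-1,1]^{\Lc}$.
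\end{lem}
\begin{proof}
The function $\nu(u)=\sum_\ell\|u|_\ell\|$ is a norm. Let $U=\{u:\nu(u)=1\}$. A light $z$ satisfies $\ip zu\le1/2$ on $U$. The compact convex set of all sums $\sum_\ell y_\ell v_\ell$ with $|y_\ell|\le1$ has support function $\sum_\ell|\ip{v_\ell}u|$. By the separation theorem, it suffices that this function is at least $1/2$ on $U$. By~\eqref{eq:khintchine} its expectation is at least $1/\sqrt2$. It thus suffices that the deviation $Z$ in~\eqref{eq:contraction} is at most $1/5$.

Let $S=\sum_\ell\eta_\ell v_\ell$. Its coordinates are independent sums of $d$ uniform signs. For $u\in U$,
$$|\ip Su|=\frac1d\Big|\sum_\ell\ip{S|_\ell}{u|_\ell}\Big|\le\frac1d\max_\ell\|S|_\ell\|.$$
We apply~\eqref{eq:contraction} with $\Phi(x)=e^{dx^2/64}$, and then~\eqref{eq:subgauss}:
$$\Ex\,e^{dZ^2/64}\le\sum_\ell\Ex\,e^{\|S|_\ell\|^2/(4d)}\le|\Lc|\,2^{D/2}.$$
Markov's inequality at $Z=1/5$ gives the claim.
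\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:frame}]
\emph{Geometry.} Let $c=10^5$ and $\lambda=\log_2(2k)$. Choose a prime $q$ with $6ck\le q\le12ck$, and put
$$P=\{0,\dots,k-1\}\times\mathbb F_q,\qquad k^2\le|P|\le12ck^2 .$$
The lines of slope $a\in\mathbb F_q$ are the sets $\{(i,ai+b):0\le i<k\}$ with $b\in\mathbb F_q$. If $D$ divides $k$, cutting these lines into consecutive pieces partitions $P$ into \emph{segments} of length $D$. Segments of different slopes share at most one point.

For $j=0,\dots,\lambda-1$, let
$$D_j=k/2^j,\qquad d_j=c(D_j+\lambda).$$
We reserve $d_j$ slopes for level $j$ and $R$ slopes for $A$, all different. This is possible because $\lambda^2\le3k$ gives $\sum_jd_j\le5ck$. The segments of length $D_j$ with the slopes of level $j$ form a $(D_j,d_j)$-layer $\Lc_j$.

\emph{The matrices.} Let $V_j$ have the random columns of Lemma~\ref{lem:layer} for $\Lc_j$, and let $V=(V_0\mid\dots\mid V_{\lambda-1})$. Its number of columns is
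\begin{equation}\label{eq:count}
\sum_j|P|\,d_j/D_j\le3c\lambda|P|\le36c^2k^2\lambda .
\end{equation}
For each slope reserved for $A$ and each segment of length $\Delta$ with this slope, $A$ receives $\Delta$ columns. They are the columns of a Sylvester--Hadamard matrix of order $\Delta$, placed on the segment. Each slope thus contributes $|P|$ orthogonal columns of squared norm $\Delta$, which proves~(i). Two columns of $(A\mid V)$ either belong to the same Hadamard matrix or have supports that share at most one point. This proves~(ii).

The bound~\eqref{eq:count} is at most $e^{26+3\lambda}$, and $d_j/1600\ge62(D_j+\lambda)$. Hence
$$\pi_j:=|\Lc_j|\,2^{D_j/2}e^{-d_j/1600}\le e^{-59\lambda}.$$
With probability at least $1-\lambda e^{-59\lambda}\ge1-k^{-10}$, the conclusion of Lemma~\ref{lem:layer} holds for all layers. We fix such a $V$ and an arbitrary $w$, and we construct $y$.

\emph{The first layer.} The vector $z=Aw$ has even entries of magnitude at most $2R\Delta\le2k$. Each of the $R$ slopes contributes a vector of norm at most $2\sqrt{\Delta|P|}$, so
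$$\|z\|^2\le4R^2\Delta|P|\le48ck^3 .$$
Call $\ell\in\Lc_0$ \emph{good} if $\|z|_\ell\|\le10k$. A segment through $p$ that is not good carries squared norm greater than $96k^2$ outside $p$. The segments through $p$ are otherwise disjoint, so at most $ck/2\le d_0/2$ of them are not good. We split each entry $z_p$ equally among the good segments through $p$. Each segment receives a vector of norm at most $(2/d_0)\cdot10k\le1/2$. Thus $z$ is light for $\Lc_0$.

\emph{From one layer to the next.} Let $j<\lambda-1$, and let $z$ be a vector with even entries that is light for $\Lc_j$. Write $z=V_jy^*$ with $y^*\in[-1,1]^{\Lc_j}$. We use randomized rounding: choose independent signs $y_\ell$ with means $y_\ell^*$, and put
$$z'=z-V_jy=V_j(y^*-y).$$
Its entries are even, because $d_j$ is even. Each entry is a sum of $d_j$ independent centered terms from intervals of length $2$. A segment $\ell'\in\Lc_{j+1}$ meets each segment of $\Lc_j$ at most once, so the entries of $z'$ on $\ell'$ are independent. By~\eqref{eq:subgauss} and $d_j\le2d_{j+1}$, the probability that $\|z'|_{\ell'}\|>d_{j+1}/2$ for some $\ell'$ is at most
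$$|\Lc_{j+1}|\,2^{D_{j+1}/2}\,e^{-d_{j+1}^2/(16d_j)}\le\pi_{j+1}<1 .$$
So some choice of signs makes $z'$ light for $\Lc_{j+1}$.

\emph{The last layer.} Here the segments are single points. At each point $p$, the remaining vector has an even entry of magnitude at most $d_{\lambda-1}/2$. There are $d_{\lambda-1}$ columns equal to plus or minus the unit vector at $p$, and this number is even. Their signs can therefore be chosen to match the entry exactly. This proves~(iii).
\end{proof}

\subsection{Amplification of the Couplings}
Let $\Mc$ be one of the matchings of Sec.~\ref{sec:base}, and assume $Rk^2\ge2m$. We assign a separate column $A_e$ to each edge $e=(i,j)\in\Mc$ and set
$$w_e=s_i-J_es_j\in\{0,\pm2\}.$$
The entries of $w$ for unused columns are zero. With new ancillas $y$, we complete a square in the manner of a Hubbard--Stratonovich transformation:
\begin{equation}\label{eq:gadget}
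H_{\Mc}(s,y)=\tfrac12\|Vy-Aw\|^2-\tfrac\Delta2\|w\|^2+\Delta|\Mc| .
\end{equation}
Since $w_e^2=2-2J_es_is_j$, property~(iii) gives
\begin{equation}\label{eq:gadgetmin}
\min_yH_{\Mc}(s,y)=\Delta\sum_{e=(i,j)\in\Mc}J_es_is_j .
\end{equation}
When we expand~\eqref{eq:gadget}, the terms $\Delta w_e^2/2$ cancel by~(i). Up to a constant, what remains is
\begin{equation}\label{eq:expanded}
\begin{aligned}
&\sum_{\ell<\ell'}\ip{v_\ell}{v_{\ell'}}y_\ell y_{\ell'}-\sum_{\ell,e}\ip{v_\ell}{A_e}y_\ell w_e\\
&\qquad+\sum_{e<e'}\ip{A_e}{A_{e'}}w_ew_{e'} .
\end{aligned}
\end{equation}
Each spin occurs in at most one $w_e$. By~(ii), $H_{\Mc}$ therefore has couplings in $\{0,\pm1\}$ and no fields. If $R=1$, the last sum vanishes and no two base spins are coupled.

We use $T$ copies of $H_{\Mc}$ for every matching, each with its own ancillas. Together they simulate the quadratic part of $GH_0$, where $G=T\Delta$.

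\subsection{Amplification of the Fields}
We replace the fields by couplings to a ferromagnetic clique, a known technique (see~\cite{radons,heese}). The clique consists of
$$F=\kappa G+\lceil4\sqrt{Gm}\,\rceil+8$$
reference spins $r_a$. Going through them cyclically, we assign to each base spin $i$ a set $I_i$ of $G|h_i|\le F$ different reference spins. Each reference spin is used at most $4Gm/F+1\le F/4+1$ times. Let
\begin{equation}\label{eq:ref}
\begin{aligned}
H_{\mathrm{ref}}={}&\sum_i\operatorname{sgn}(h_i)\,s_i\sum_{a\in I_i}r_a\\
&+\sum_{a<b}(1-r_ar_b)+\sum_a(1-r_a).
\end{aligned}
\end{equation}
Our transformation $H$ is the sum of $H_{\mathrm{ref}}$, all copies of the $H_{\Mc}$, and $G$ times the constant term of $H_0$.

\begin{lem}\label{lem:sim}
If property~(iii) holds, then for every $s$,
$$\min_{y,r}H(s,y,r)=\min\{GH_0(s),\;GH_0(-s)+2F\}.$$
If the last sum of~\eqref{eq:ref} is omitted, the same holds without the term $2F$.
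\end{lem}
\begin{proof}
Suppose $f\le F/2$ reference spins disagree with the others. Flipping them lowers the second sum of~\eqref{eq:ref} by $2f(F-f)\ge fF$. It raises the other two sums by at most $2f(F/4+2)\le fF$ in total. So some minimizer has all $r_a$ equal. For $r_a=1$ we get $H_{\mathrm{ref}}=G\sum_ih_is_i$, and for $r_a=-1$ we get $-G\sum_ih_is_i+2F$. The quadratic part of $H_0$ is invariant under $s\mapsto-s$, so adding~\eqref{eq:gadgetmin} proves the claim.
\end{proof}

\noindent Since $H_0\ge0$ and $F\ge G$, it follows that $H$ is a penalty Hamiltonian for $\varphi$ with penalty at least $2G$.

\section{Results}
In this section we choose the parameters of the transformation, show that the resulting trade-off is nearly optimal, and analyze the solution quality. Table~\ref{tab:results} summarizes the first two results.

\begin{table*}[t]
\caption{Worst-case properties of penalty Hamiltonians for \tsat{}, for $g\ge1$ and fixed $\varepsilon\in(0,1]$.}
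\label{tab:results}
\begin{tabular}{lccc}
\toprule
Transformation & size & \#quadratic values & scaled gap\\
\midrule
Clause patterns~\cite{chancellor,pattern,ansotegui} & $n+m$ & depends on the formula & $O(1)$\\
Interaction extension~\cite{oku}, applied to $H_0$ with $\kappa=1$ & $\Theta(gm)$ & $2$ & $g$\\
Theorem~\ref{thm:upper}(a) & $O((m+g\sqrt m)\log m)$ & $2$ & $g$\\
Theorem~\ref{thm:upper}(b) & $n+(1+\varepsilon)m$ & $O(1/\varepsilon)$ & $\Omega(\sqrt m/\log^{5/2}m)$\\
\midrule
Lower bound (Theorem~\ref{thm:lower}) & $\Omega(m+g\sqrt m)$ & any & $g$\\
\bottomrule
\end{tabular}
\end{table*}

\subsection{Result 1: Small Range at Small Size}
\begin{thm}\label{thm:upper}
For every \tsat{} instance, the following penalty Hamiltonians exist.
\begin{itemize}
\item[(a)] For every $g\ge1$: size $O((m+g\sqrt m)\log m)$, scaled gap at least $g$, and all fields and couplings in $\{0,\pm1\}$.
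\item[(b)] For every fixed $\varepsilon\in(0,1]$ and all sufficiently large $m$: size at most $n+(1+\varepsilon)m$, scaled gap $\Omega(\sqrt m/\log^{5/2}m)$, and $O(1/\varepsilon)$ quadratic values.
\end{itemize}
A randomized algorithm constructs them with probability at least $1-1/m$, in time polynomial in their size bounds.
\end{thm}
\begin{proof}
(a) Let $\kappa=R=1$. Let $k$ be the smallest power of two with $k^2\ge2m$, and put $\Delta=k$ and $T=\lceil g/k\rceil$. Then $g\le G\le g+k$ and $F=O(G+m)$. There are at most nine matchings, so the size is at most
$$4m+F+9T\cdot O(k^2\log k)=O\big((m+g\sqrt m)\log m\big).$$
As $R=1$, every coupling involves an ancilla that belongs to only one summand of $H$. Couplings therefore never accumulate, and all coefficients lie in $\{0,\pm1\}$. The scaled gap is at least $2G$.

(b) Let $\kappa=\lceil6/\varepsilon\rceil$, so that $N_0\le n+m+\varepsilon m/2$, and let $T=1$. Let $k$ be the largest power of two for which $\chi$ times the bound~\eqref{eq:count} is at most $\varepsilon m/4$. With constants depending on $\varepsilon$, we have
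$$k=\Theta\big(\sqrt{m/\log m}\big),\qquad R:=\lceil2m/k^2\rceil=\Theta(\log m).$$
Let $\Delta$ be the largest power of two that is at most $k/R^2$. Then $\Delta=\Theta(\sqrt m/\log^{5/2}m)$ and $F=O(m^{3/4})$. For large $m$ we have $F\le\varepsilon m/4$, which gives the claimed size. Only the couplings from the last sum of~\eqref{eq:expanded} accumulate, by at most one unit per matching. So all coefficients are integers of magnitude at most $\chi=O(1/\varepsilon)$, and the scaled gap is at least $2\Delta/\chi$.

In both cases all summands use the same $A$ and $V$, so the failure probability is at most $k^{-10}\le1/m$.
\end{proof}

\noindent The matrices do not depend on the clauses of $\varphi$. Moreover, a failure of~(iii) can only raise the minimum in~\eqref{eq:gadgetmin}, so it never lowers the penalty of a wrong assignment.

\subsection{Result 2: A Lower Bound on the Size}
We call a clause \emph{isolated} if it shares no variable with another clause. The following proof adapts the random-sign argument that is used to bound margins in learning theory.

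\begin{thm}\label{thm:lower}
Let $\varphi$ be satisfiable with $M\ge1$ isolated clauses. Every penalty Hamiltonian for $\varphi$ with real coefficients and scaled gap at least $g$ has size
$$N\ge g\sqrt M/4-1 .$$
If each spin is coupled to at most $\omega\ge1$ variables of the isolated clauses, then
$$N\ge\big(gM/2-2\sqrt M\big)\big/\sqrt{2\omega}.$$
\end{thm}
\begin{proof}
We scale the largest coefficient to magnitude $1$ and write $J$ as a symmetric matrix with zero diagonal. After negating spins, all literals of the isolated clauses are positive. For each isolated clause $C$, let $i_C,j_C$ be two of its variables and draw a uniform sign $\eta_C$. We set
$$s_{i_C}=\eta_C,\qquad s_{j_C}=-\eta_C,$$
and we set the third variable to FALSE. For every $\eta$, this extends to a state $s$ with $H(s)=0$.

Let $f_i=h_i+\sum_lJ_{il}s_l$. Flipping spin $i$ changes the energy by $-2s_if_i$. This change is never negative, and it is at least $g$ for the only true variable of $C$. Hence $-\eta_C(f_{i_C}-f_{j_C})\ge g/2$. Summing over $C$ and using $|s_l|=1$ gives
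$$\frac{gM}2\le\Big|\sum_C\eta_C(h_{i_C}-h_{j_C})\Big|+\sum_{l=1}^N\Big|\sum_C\eta_C(J_{i_Cl}-J_{j_Cl})\Big| .$$
We now take expectations. By the Cauchy--Schwarz inequality, $\Ex|\sum_C\eta_Cu_C|\le\|u\|$. Each of the $N+1$ coefficient vectors has norm at most $2\sqrt M$, which proves the first bound. Under the additional hypothesis, the last $N$ of them have norm at most $\sqrt{2\omega}$, which proves the second.
\end{proof}

\noindent For $m$ disjoint clauses we also have $N\ge n=3m$, and thus $N=\Omega(m+g\sqrt m)$. In the worst case, no penalty Hamiltonian improves on the size in Theorem~\ref{thm:upper}(a) by more than a factor $O(\log m)$, whatever its quadratic values are. Likewise, linear size forces $g=O(\sqrt m)$, so the gap in part~(b) is optimal up to a factor $O(\log^{5/2}m)$.

Any construction with separate ancillas for each clause has $\omega\le3$ on these formulas. This includes clause patterns followed by interaction extension. All such constructions need $\Omega(gm)$ spins. For $g\ge\sqrt m$, ours is smaller by a factor $\Omega(\sqrt m/\log m)$.

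The bounds also apply to random instances with a fixed ratio $\alpha=m/n$. One given clause is isolated with probability $e^{-9\alpha}+o(1)$, and two given clauses with probability $e^{-18\alpha}+o(1)$. By Chebyshev's inequality, $M=\Omega(m)$ with high probability, although the constant is very small. Theorem~\ref{thm:lower} then applies whenever the instance is satisfiable.

\subsection{Result 3: Solution Quality with a Single Quadratic Value}\label{sec:noise}
A large scaled gap alone does not guarantee good samples, because dense couplings collect many errors and ancillas add entropy. We now control both effects. As with repetition codes, we allow the sample to be decoded classically.

\begin{thm}\label{thm:noise}
Fix $\sigma\ge0$ and $\beta>0$. There is a randomized polynomial-time transformation from \tsat{} to Hamiltonians with $m\log^{O(1)}m$ spins, no fields and couplings in $\{0,1\}$, together with a polynomial-time decoder, such that the following holds. For every satisfiable $\varphi$, one sample of a $(\sigma,\beta)$-annealer decodes to a solution of $\varphi$ with probability at least $1-1/m$. The probability is over the transformation, the errors and the sample.
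\end{thm}
\begin{proof}
\emph{Amplification.} Take $\psi$ from Lemma~\ref{lem:pcp}. We apply our transformation to $\psi$ with $\kappa=\kappa_0$, $R=T=1$ and $\Delta=k$, where $k$ is the smallest power of two with $k^2\ge2m'$. We omit the last sum of~\eqref{eq:ref} and condition on property~(iii). The result $\bar H$ has $N_1=O(m'\log m')$ spins, no fields, and couplings $\bar J_{ij}\in\{0,\pm1\}$.

By Lemma~\ref{lem:sim}, its minimum is $0$. In any state of energy below
$$\Gamma=4k\varepsilon_0m'=\Omega\big((m')^{3/2}\big),$$
the assignment $x$ or its negation violates fewer than $\varepsilon_0m'$ clauses of $\psi$. Decoding both and testing the results gives a solution of $\varphi$.

\emph{One quadratic value.} For an even number $K$, take $N=KN_1$ spins $s_{ia}$ with $1\le i\le N_1$ and $1\le a\le K$. Set $\bar J_{ii}=0$. Independently for each pair of different spins $s_{ia},s_{jb}$, we choose the coupling $1$ with probability
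$$\tfrac12\big(1+(-1)^{a+b}\bar J_{ij}\big)$$
and the coupling $0$ otherwise. Let $\mu_i=K^{-1}\sum_a(-1)^as_{ia}$, and extend $\bar H$ multilinearly to $[-1,1]^{N_1}$. Up to a constant, the Hamiltonian realized by the annealer is
\begin{equation}\label{eq:noisy}
\tilde H(s)=\frac14\Big(\sum_{i,a}s_{ia}\Big)^2+\frac{K^2}2\bar H(\mu)+W(s).
\end{equation}
The first two terms are its expectation. The term $W$ collects the centered coupling choices and the control errors.

\emph{Decoding.} As $\bar H$ is affine in each coordinate, the decoder can round the $\mu_i$ to $\pm1$ one by one without increasing $\bar H$. It therefore succeeds whenever $\bar H(\mu)<\Gamma$.

\emph{Errors.} For fixed $s$, the value $W(s)$ is a sum of independent centered terms. Hoeffding's lemma and the Gaussian moment generating function give
$$\Ex\,e^{\theta W(s)}\le e^{\theta^2(\sigma+1)^2N^2/2}.$$
So $|W(s)|>2(\sigma+1)N^{3/2}$ has probability at most $2e^{-2N}$. By a union bound, no state exceeds this bound, except with probability $2e^{-N}$. We assume that none does.

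\emph{Temperature.} Let $s^*$ be a ground state of $\bar H$. For the state $s_{ia}=(-1)^as_i^*$, the first two terms of~\eqref{eq:noisy} vanish. Every state with $\bar H(\mu)\ge\Gamma$ lies above this state by at least
$$K^2\Gamma/2-4(\sigma+1)N^{3/2}.$$
This is at least $2N/\beta$ provided that
\begin{equation}\label{eq:K}
\sqrt K\ge(8\sigma+8+4/\beta)\,N_1^{3/2}/\Gamma ,
\end{equation}
which holds for some even $K=O(\log^3m)$. All these states together are then sampled with probability at most $2^Ne^{-2N}\le e^{-N}$. The total failure probability is at most $k^{-10}+3e^{-N}\le1/m$, and $N=m\log^{O(1)}m$.
\end{proof}

\noindent The shared ancillas are what makes the size nearly linear. With Lemma~\ref{lem:pcp} and repetition alone, both $N_1$ and $\Gamma$ would be $\Theta(m')$. Condition~\eqref{eq:K} would then require $K=\Omega(m')$ and thus at least quadratic size.

\section{Discussion}
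Our results describe scaling behavior. The constants in Proposition~\ref{prp:frame} are very large, so the construction offers no advantage for the 46-clause instances of~\cite{zielinski} or at any size that current machines can hold.

We count logical spins and assume full connectivity. Some Ising machines provide this~\cite{radons,heese}, but the Pegasus graph does not, and we make no claim about the size after minor embedding. High degree cannot be avoided in penalty Hamiltonians with a large gap, since flipping a spin of degree $\delta$ changes the scaled energy by at most $2(\delta+1)$.

The scaled gap is a property of the classical energy function and says nothing about the minimum spectral gap during an anneal. Similarly, Theorem~\ref{thm:noise} assumes a sample from thermal equilibrium and does not bound the time needed to obtain one. It shows that, in this model, limited precision and nonzero temperature cost only a polylogarithmic factor in size.

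Finally, Theorem~\ref{thm:lower} is a statement about penalty Hamiltonians. It does not cover transformations that discard solutions, eliminate variables or rely on a decoder.

\section{Conclusion}
We have answered the Pareto question of~\cite{zielinski} for penalty Hamiltonians in the worst case and up to a logarithmic factor, with the range measured relative to the penalty. The smallest size that permits scaled gap $g$ lies between $\Omega(m+g\sqrt m)$ and $O((m+g\sqrt m)\log m)$, and two quadratic values suffice for the upper bound. Clause-wise constructions need $\Omega(gm)$ spins. With classical decoding, one quadratic value and nearly linear size give a correct solution with high probability on a noisy thermal sampler.

It remains open whether the logarithmic factor is necessary and whether Theorem~\ref{thm:upper}(a) holds with a single quadratic value. For applications, the next step is to find small explicit matrices with the properties of Proposition~\ref{prp:frame}, so that shared ancillas can be benchmarked against interaction extension.

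\end{document}
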